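# Self-duality of spherical functions for quantum symmetric pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $(\mathbf U,\mathbf B)$ be a quantum symmetric pair of symmetrizable Kac–Moody type. We prove that its spherical functions, for arbitrary $\mathbf B$-types, are symmetric in the spectral and the torus variable after multiplication by a Poisson kernel of $\mathbf B$. In finite type we also prove the duality for polynomial spherical functions. As an application, the Harish-Chandra series of every finite dimensional type converges and is meromorphic in both variables.

## 1. Introduction

### 1.1. Background

Zonal spherical functions of quantum symmetric pairs are Macdonald–Koornwinder polynomials. Letzter [Let04] proved this for reduced restricted root systems, and further cases are treated in [Sch, Han]. Less is known for nontrivial representations of $\mathbf B$. For characters, Meereboer [Mee24] established braid group and Weyl group symmetries, and the functions were then identified in [Mee25, Sch]. For higher dimensional types, Meereboer and Schlösser [MS] obtained orthogonality relations and difference equations.

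Macdonald polynomials have another symmetry, which is lost at $q=1$: the quotient $P_\lambda(q^\mu t^\rho)/P_\lambda(t^\rho)$ is symmetric in $\lambda$ and $\mu$. This is Macdonald's duality conjecture, proved by Koornwinder in type $\mathsf A$ and in general in [Che, vD, Sah]. Its analog for Harish-Chandra series was obtained in [vMS, NS, Sto]. These proofs use Hecke algebras or explicit difference operators, which are not available for a general $\mathbf B$-type.

To our knowledge, duality for arbitrary types is known only in the group case $(\mathfrak g\oplus\mathfrak g,\mathfrak g)$. There it is the symmetry of trace functions of Etingof and Varchenko [EV], extended to Kac–Moody algebras in [ESV]. We prove it for all quantum symmetric pairs and all types.

### 1.2. The basic idea

The class of matrix spherical functions is not closed under duality, so we first enlarge it. Take $\mathbf B$-modules $V_1,\dots,V_4$, $\mathbf U$-modules $X,Y$, and $\mathbf B$-linear maps
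$$\psi':V_1\to V_2\otimes Y,\quad \psi:V_2\to V_3\otimes X,\quad \varphi':V_3\otimes Y\to V_4,\quad \varphi:V_4\otimes X\to V_1 .\tag{1.1}$$
The spherical function of $(\varphi,\psi)$ is
$$\Phi_{\varphi,\psi}(u)A=\varphi\circ(A\otimes u)\circ\psi,\qquad u\in\mathbf U,\ A\in\operatorname{Hom}(V_3,V_4).\tag{1.2}$$
If $V_3$ and $V_4$ are trivial, this is the usual matrix spherical function $\varphi\, u\,\psi$ of type $(V_1,V_2)$. The braiding $\check R$ gives a $\mathbf B$-linear map
$$C=(\varphi'\otimes1)(1\otimes\check R)(\psi\otimes1):\ V_2\otimes Y\to V_4\otimes X.\tag{1.3}$$
The leading coefficient of $\varphi C$ is a value of $\Phi_{\varphi,\psi}$, and that of $C\psi'$ is a value of $\Phi_{\varphi',\psi'}$. For finite dimensional $X$ and $Y$, duality is therefore the equality $(\varphi C)\psi'=\varphi(C\psi')$. The idea of evaluating one braided diagram in two ways comes from Etingof and Kirillov [EK].

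For Verma modules the composition $\varphi C\psi'$ is undefined. We replace it by the trace of an average over $\mathbf B$. The main work is to construct this average, show that it converges on Verma modules, and prove that it is self-adjoint.

### 1.3. Results

Let $\mathbf M\subset\mathbf B$ be the analog of the centralizer of the split torus. Let $\sigma,\sigma'$ be simple $\mathbf M$-modules with highest weights $\xi,\xi'$. Take for $X$ and $Y$ the generalized Verma modules $M_\sigma(\lambda)$ and $M_{\sigma'}(\mu)$, where $y=q^{-\lambda}$ and $x=q^{-\mu}$ are formal variables. The maps (1.1) then correspond to $\mathbf M$-linear maps
$$b':V_1\to V_2\otimes\sigma',\quad b:V_2\to V_3\otimes\sigma,\quad a':V_3\otimes\sigma'\to V_4,\quad a:V_4\otimes\sigma\to V_1.\tag{1.4}$$
We write $\Phi^\lambda_{a,b}$ and $\Phi^\mu_{a',b'}$ for the two spherical functions. Section 4 defines a pairing $\langle\,,\rangle$ of $\mathbf M$-linear maps and an operator $\mathcal N(y)=1+O(y)$, the Poisson kernel of $\mathbf B$.

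**Theorem A** (Theorem 5.2). *For every quantum symmetric Kac–Moody pair, all weight $\mathbf B$-modules $V_1,\dots,V_4$, and all maps (1.4) with $a,b'$ of finite rank,*
$$\big\langle\Phi^\lambda_{\mathcal N(y)a,\,b}(K_{\mu+\xi'})\,a',\ b'\big\rangle=\big\langle a,\ \Phi^\mu_{a',\,\mathcal N(x)b'}(K_{\lambda+\xi})\,b\big\rangle$$
*as formal power series in $x$ and $y$.*

In particular, exchanging the variables turns the functions of type $(V,\text{trivial})$ into those of type $(\text{trivial},V)$.

Theorem 5.4 is the polynomial version for all types. For a character $\chi$ it involves the shifted coideal subalgebra $\mathbf B_\chi=(\chi\otimes1)\Delta(\mathbf B)$, which also governs the Weyl group symmetry in [Mee24].

**Theorem B** (Corollary 5.5). *In finite type, let $\Phi^\chi_\lambda$ be a $\chi$-spherical function. Let $Z_\mu^{\mathbf B,\mathbf B_\chi}$ and $Z_\mu^{\mathbf B_\chi,\mathbf B_\chi}$ be the zonal spherical functions of $L(\mu)$ for the indicated pairs. Normalize all three to have leading coefficient one. Then*
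$$\Phi^\chi_\lambda(K_\mu)\,Z_\mu^{\mathbf B_\chi,\mathbf B_\chi}(1)=Z_\mu^{\mathbf B,\mathbf B_\chi}(K_\lambda)\,\Phi^\chi_\lambda(1).$$

Duality turns tensor product decompositions into difference equations in the torus variable. This gives analytic information without computing any radial part.

**Theorem C** (Theorem 5.7). *In finite type, for transcendental $q$ with $|q|<1$, the Harish-Chandra series of any finite dimensional type $(V,W)$ converges near $x=y=0$. It extends meromorphically to all $x$ and $y$.*

We make no claim about convergence outside finite type.

### 1.4. Organization

Section 2 sets up notation and a grading of $\mathbf B$. Section 3 constructs spherical functions from generalized Verma modules. Section 4 introduces the average and the Poisson kernel. Section 5 proves the three theorems and ends with examples. One computation with $\mathbf M$-modules is deferred to Appendix A.

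## 2. Quantum groups and quantum symmetric pairs

### 2.1. Quantum groups

Let $\mathbb F$ be the algebraic closure of $\mathbb Q(q)$, with compatible rational powers of $q$. Fix a symmetrizable generalized Cartan matrix indexed by $I$. Its simple roots $\alpha_i$ are linearly independent in a rational vector space $\Lambda$ with a nondegenerate invariant form. Put $Q^+=\sum\mathbb Z_{\ge0}\alpha_i$, and choose $\rho$ with $2(\rho,\alpha_i)=(\alpha_i,\alpha_i)$.

The algebra $\mathbf U$ has generators $E_i,F_i,K_\nu$ $(\nu\in\Lambda)$, with the conventions of [Lus] and $K_i=K_{\alpha_i}$. Let $\tilde{\mathbf U}^+$ be generated by the elements $\tilde E_i=E_iK_i^{-1}$. Then
$$\Delta(F_i)=F_i\otimes K_i^{-1}+1\otimes F_i,\qquad\Delta(\tilde E_i)=\tilde E_i\otimes K_i^{-1}+1\otimes\tilde E_i,\tag{2.1}$$
$$\tilde E_iF_j-q^{(\alpha_i,\alpha_j)}F_j\tilde E_i=\delta_{ij}\,q_i^2\,\frac{1-K_i^{-2}}{q_i-q_i^{-1}}.\tag{2.2}$$

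Let $\mathcal R\in1+\prod_{\kappa>0}\mathbf U^-_{-\kappa}\otimes\mathbf U^+_\kappa$ be the inverse of the quasi-$R$-matrix [Lus, 4.1.2]. For weight modules $X,Y$, with the weights of $Y$ bounded above, the map
$$\check R=\mathrm{flip}\circ q^{(\mathrm{wt},\mathrm{wt})}\circ\mathcal R:\ X\otimes Y\to Y\otimes X$$
is $\mathbf U$-linear. Suppose that $n_0\in Y_\nu$ is killed by all $E_i$, and that $f\in X^*$ is supported on $X_\eta$ and kills every $F_iX$. Then
$$\check R(m\otimes n_0)=n_0\otimes K_\nu m,\qquad(1\otimes f)\check R(m\otimes n)=f(m)K_\eta n.\tag{2.3}$$

We also use the bar conjugate $\Omega\in1+\prod_{\kappa>0}\mathbf U^-_{-\kappa}\tilde{\mathbf U}^+_\kappa$ of the quantum Casimir operator [Lus, 6.1]. On the weight space $\nu-\beta$ of a module of highest weight $\nu$, it acts by
$$q^{(\beta,\beta)-2(\nu+\rho,\beta)}.\tag{2.4}$$

### 2.2. Quantum symmetric pairs

Let $(I_\bullet,\tau)$ be an admissible pair [Kol] and put $I_\circ=I\setminus I_\bullet$. In particular $I_\bullet$ is of finite type, and $\langle\alpha_i,\rho_\bullet^\vee\rangle\in\mathbb Z$ whenever $i=\tau(i)\in I_\circ$. We choose $\Lambda$ so that $\tau$ extends to an isometric involution.

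Put $\Theta=-w_\bullet\tau$, with eigenspaces $\Lambda^{\Theta}$ and $\Lambda^{-\Theta}$, and write $\nu^\pm=\frac12(\nu\pm\Theta\nu)$. The restricted simple roots $\alpha_i^-=\alpha_{\tau(i)}^-$ are indexed by the $r$ orbits of $\tau$ in $I_\circ$, and they are linearly independent. If $\nu^-=\sum n_i\alpha_i^-$, we put $|\nu|=\sum n_i$.

Let $\mathbf U^0_\Theta$ be spanned by the $K_\nu$ with $\nu\in\Lambda^\Theta$, and let $\mathbf M=\mathbf U_\bullet\mathbf U_\Theta^0$. The algebra $\mathbf B$ is generated by $\mathbf M$ and
$$B_i=F_i+c_i\hat E_iK_i^{-1}+s_iK_i^{-1},\qquad\hat E_i=T''_{w_\bullet,+1}(E_{\tau(i)}),\qquad i\in I_\circ,$$
for any parameters allowed in [Kol]. Our Cartan part is larger than the one there, which does not affect the following facts [Kol, Prop. 5.2, Prop. 6.2, Lem. 3.5].

* **(K1)** $\Delta(\mathbf B)\subset\mathbf B\otimes\mathbf U$.
* **(K2)** Put $B_j=F_j$ for $j\in I_\bullet$. If words $F_J$ form a basis of $\mathbf U^-$, then $\mathbf B=\sum_JB_J\mathbf U_\bullet^+\mathbf U^0_\Theta$.
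* **(K3)** The modules $\operatorname{ad}(\mathbf U_\bullet)(F_iK_i)$ and $\operatorname{ad}(\mathbf U_\bullet)(E_{\tau(i)})$ are simple and finite dimensional, with highest weight vectors $F_iK_i$ and $\hat E_i$. The second has lowest weight vector $E_{\tau(i)}$.

A *weight module* over $\mathbf M$ or $\mathbf B$ is a $\mathbf U_\bullet$-locally finite module that is a sum of spaces on which $K_\nu$ acts by $q^{(\nu,\xi)}$, with $\xi\in\Lambda^\Theta$. Over $\mathbf M$ it is a direct sum of finite dimensional simple modules. In finite type, every $\mathbf B$-subquotient of an $L(\lambda)$ is a weight module. All $\mathbf M$-modules and all $\mathbf B$-types below are weight modules.

### 2.3. A grading of $\mathbf B$

Let $\mathbf P$ be the span of the monomials
$$u^-K_{-\eta}u^+,\qquad u^-\in\mathbf U^-_{-\beta},\quad\eta\in\Lambda^\Theta+Q^+,\quad u^+\in\tilde{\mathbf U}^+_\gamma.\tag{2.5}$$
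By (2.2) it is a subalgebra, and it contains $\mathbf B$. Let $\mathbf P[n]$ be spanned by the monomials with $|\beta|+|\eta|+|\gamma|=n$. These subspaces are $\mathbf M$-bimodules, $\mathbf P[0]=\mathbf M$, and $\mathbf P[m]\mathbf P[n]\subset\mathbf P[\le m+n]$. Put $\mathbf B[n]=\mathbf B\cap\mathbf P[n]$.

The space $\mathbf U^-[n]=\mathbf U^-\cap\mathbf P[n]$ is free over $\mathbf U_\bullet^-$ on either side, of the same finite rank $r_n$. This follows from the parabolic decomposition of $\mathbf U^-$ and (K3).

**Lemma 2.1.** *We have $\mathbf B=\bigoplus_{n\ge0}\mathbf B[n]$ and $\Delta(\mathbf B[n])\subset\mathbf B\otimes\mathbf P[n]$. Each $\mathbf B[n]$ is free of rank $r_n$ over $\mathbf M$ on either side. Moreover $\mathbf B[1]=\sum_{i\in I_\circ}\mathbf MB_i\mathbf M$, and $\mathbf B[\le n]=\mathbf B[\le1]^n$ for $n\ge1$.*

*Proof.* Grade the vector space $\mathbf U$ by $\beta+\eta+\gamma$, allowing all $\eta\in\Lambda$ in (2.5), and let $p_\nu$ be the projections. By (2.1), the second leg of the coproduct preserves this degree. Hence $p_\nu=(1\otimes\epsilon p_\nu)\Delta$, which preserves $\mathbf B$ by (K1). This proves the first assertion.

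Keeping only the terms with $|\eta|=|\gamma|=0$ defines a bimodule map $\mathbf B[n]\to\mathbf U^-[n]\mathbf M$, which we call the symbol. Write $0\ne b=\sum B_Jm_J$ as in (K2). Let $n$ be the largest number of letters from $I_\circ$ in a word with $m_J\neq0$. Then $b\in\mathbf B[\le n]$, and its component of degree $n$ has symbol $\sum F_Jm_J\ne0$, summed over the words with $n$ such letters. So the words with at most $n$ such letters span $\mathbf B[\le n]$ over $\mathbf M$, and the symbol is bijective. The remaining assertions follow. ∎

We write $\mathrm{ct}:\mathbf B\to\mathbf B[0]=\mathbf M$ for the projection.

## 3. Spherical functions

This section attaches spherical functions to generalized Verma modules. For $q=1$, formal spherical functions of this kind are studied in [SR].

### 3.1. Generalized Verma modules

Let $\sigma$ be a simple $\mathbf M$-module of highest weight $\xi$, and let $\lambda\in\Lambda^{-\Theta}$. Shift the weights of $\sigma$ by $\lambda$, let the $E_i$ with $i\in I_\circ$ act by zero, and induce to $\mathbf U$. The resulting module $M_\sigma(\lambda)$ has underlying space
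$$M=\bigoplus_{d\ge0}M[d],\qquad M[d]=\mathbf U^-[d]\otimes_{\mathbf U_\bullet^-}\sigma .$$
We call $d$ the *depth*.

Put $y^\beta=q^{-(\lambda,\beta)}$. The algebra $\mathbf P$ acts on $M$ polynomially in the $r$ quantities $y_i=y^{\alpha_i}$, and $\mathbf M$ acts independently of them. From now on the $y_i$ are indeterminates, which may be specialized to any values, including zero.

For a $\mathbf B$-module $V$, let $\mathrm{in}$ and $\mathrm{pr}$ be the inclusion of, and the projection onto, the part $V\otimes\sigma\subset V\otimes M$ of depth zero.

**Lemma 3.1.** *Let $b\in\mathbf B[n]$. The component of its action from $V\otimes M[d]$ to $V\otimes M[e]$ vanishes if $|d-e|>n$, and has order at least $n-d-e$ in $y$. If $|d-e|=n$, it depends only on the $\mathbf M$-module structure of $V$.*

*Proof.* A monomial (2.5) in the second leg of $\Delta(b)$ contributes only if $|\gamma|\le d$, $|\beta|\le e$ and $e-d=|\beta|-|\gamma|$. The factor $K_{-\eta}$ contributes $y^\eta$, of order $n-|\beta|-|\gamma|$. If $|d-e|=n$, then $|\eta|=0$, and by (2.1) the first leg lies in $\mathbf M$. ∎

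**Proposition 3.2.** *Put $T=V\otimes\sigma$ and consider the maps*
$$\mathsf f_n:\mathbf B[n]\otimes_{\mathbf M}T\to V\otimes M[n],\qquad\mathsf e_n:V\otimes M[n]\to\operatorname{Hom}_{\mathbf M}(\mathbf B[n],T),$$
*where $\mathsf f_n(b\otimes t)$ is the component of $bt$ of depth $n$, and $\mathsf e_n(m)(b)=\mathrm{pr}(bm)$. Then $\mathsf f_n$ is independent of $y$ and bijective. The map $\mathsf e_n$ is bijective for all $y$ outside the hypersurfaces*
$$y^{2\beta}q^{(\beta,\beta)-2(\xi+\rho,\beta)}=1,\qquad\beta\in Q^+,\ |\beta|>0,\tag{3.1}$$
*and in particular at $y=0$.*

*Proof.* By Lemma 3.1, both maps respect a decomposition of $V$ into finite dimensional $\mathbf M$-modules. On each summand the three spaces have equal dimension, by Lemma 2.1. So it suffices to show that $\mathsf f_n$ is surjective and $\mathsf e_n$ is injective.

The map $\mathsf f_n$ involves only the actions of $\mathbf U^-$ and $\mathbf M$, so it is independent of $y$. The part of $\Delta(B_i)$ that increases the depth is $1\otimes F_i$. We have $M[n]=\sum_i\mathbf MF_iM[n-1]$, and $\Delta(\mathbf M)(V\otimes L)=V\otimes\mathbf ML$ for every subspace $L\subset M$. Surjectivity follows by induction.

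By (K3), $\tilde E_{\tau(i)}$ lies in the span of $\mathbf M\hat E_iK_i^{-1}\mathbf M$. So for each $i\in I_\circ$, some element of $\mathbf B[1]$ has depth-decreasing part $1\otimes\tilde E_i$.

Suppose that $0\ne m\in V\otimes M[n]$, with $n\ge1$, is killed by the depth-decreasing parts of all elements of $\mathbf B[1]$. Since $(\mathbf M\otimes1)\Delta(\mathbf M)=\mathbf M\otimes\mathbf M$, we get $(1\otimes\tilde E_i\mathbf M)m=0$ for all $i\in I_\circ$. Thus $M[n]$ has a nonzero $\mathbf M$-submodule killed by these $\tilde E_i$. It therefore contains a weight vector killed by all $\tilde E_i$, $i\in I$. This vector is fixed by $\Omega$, so (2.4) gives one of the equations (3.1).

Outside (3.1), induction therefore gives a product $b$ of $n$ elements of $\mathbf B[1]$ with $\mathrm{pr}(bm)\ne0$. Only the component of $b$ in $\mathbf B[n]$ contributes, so $\mathsf e_n(m)\ne0$. ∎

### 3.2. Harish-Chandra series

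Put $V\hat\otimes M=\prod_d(V\otimes M[d])[[y]]$. By Lemma 3.1, the natural $\mathbf B$-linear maps
$$(\mathbf B\otimes_{\mathbf M}T)[y]\to(V\otimes M)[y],\qquad V\hat\otimes M\to\operatorname{Hom}_{\mathbf M}(\mathbf B,T)[[y]]$$
are block triangular, with diagonal blocks $\mathsf f_n$ and $\mathsf e_n$. So they are isomorphisms, and Frobenius reciprocity gives the following.

**Corollary 3.3.** *Let $V,W$ be $\mathbf B$-modules, and let $a:V\otimes\sigma\to W$ and $b:W\to V\otimes\sigma$ be $\mathbf M$-linear. There are unique $\mathbf B$-linear maps*
$$\varphi_a:(V\otimes M)[y]\to W[y],\qquad\psi_b:W\to V\hat\otimes M$$
*with $\varphi_a\circ\mathrm{in}=a$ and $\mathrm{pr}\circ\psi_b=b$. If $V$ is finite dimensional, the components of $\psi_b$ are rational in $y$, with poles only on (3.1).*

Both constructions extend linearly to power series $a$ and $b$.

Let $v_\sigma\in\sigma$ be a highest weight vector and $v_\sigma^*$ the dual functional. The maps $a$ and $b$ are determined by their *leading coefficients* $a(\,\cdot\otimes v_\sigma)$ and $(1\otimes v_\sigma^*)b$. We identify them with these coefficients when they occur as arguments or values of spherical functions.

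**Definition 3.4.** For $a,b$ as in (1.4), $\Phi^\lambda_{a,b}$ is the function (1.2) of the pair $(\varphi_a,\psi_b)$.

We evaluate it at $K_{\mu+\xi'}$, where $\xi'\in\Lambda^\Theta$ and $\mu\in\Lambda^{-\Theta}$ is a second variable with $x^\beta=q^{-(\mu,\beta)}$. The operator $K_\mu$ acts on the weight $\lambda+\xi-\beta$ by $q^{(\lambda,\mu)}x^\beta$. For Verma modules we omit the symmetric factor $q^{(\lambda,\mu)}$, both here and in $\check R$. Then $\Phi^\lambda_{a,b}(K_{\mu+\xi'})$ is a power series in $x$ and $y$, the *Harish-Chandra series*.

## 4. Averaging and the Poisson kernel

We now turn $\mathbf M$-linear maps into $\mathbf B$-linear ones. The construction is modeled on Higman's averaging for Frobenius algebras.

### 4.1. The averaging operators

For an $\mathbf M$-module $T$, put $\operatorname{Ind}T=\mathbf B\otimes_{\mathbf M}T$. Define a $\mathbf B$-linear map, natural in $T$, by
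$$\iota:\operatorname{Ind}T\to\operatorname{Hom}_{\mathbf M}(\mathbf B,T),\qquad\iota(b'\otimes t)(b)=\mathrm{ct}(bb')t .$$

**Lemma 4.1.** *The map $\iota$ is a direct sum of isomorphisms $\iota_n:\mathbf B[n]\otimes_{\mathbf M}T\to\operatorname{Hom}_{\mathbf M}(\mathbf B[n],T)$. The action of $\mathbf B[k]$ changes degrees in $\operatorname{Ind}T$ by at most $k$.*

*Proof.* We may take $T=\sigma$ simple. Apply Section 3 with $V$ trivial and $y=0$. By Lemma 3.1, $\mathbf B[n]$ maps depth zero into depth exactly $n$, and it maps only depth $n$ to depth zero. Hence $\operatorname{Ind}\sigma\cong M$ preserves degrees, and $\mathrm{pr}\circ b\circ\mathrm{in}=\mathrm{ct}(b)$. Thus $\iota=\bigoplus\mathsf e_n\mathsf f_n$. Now apply Proposition 3.2 and Lemma 3.1. ∎

The orthogonality of different degrees in this lemma is a form of the shortness property of Kolb and Yakimov [KY]. The trace constructed below is suggested by the relation between short star-products and twisted traces in [ES].

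**Definition 4.2.** Let $A:S\to W$ be an $\mathbf M$-linear map of $\mathbf B$-modules. Its $n$-th *average* $\operatorname{Av}_n(A)$ is the composition
$$S\to\operatorname{Hom}_{\mathbf M}(\mathbf B[n],W)\xrightarrow{\ \iota_n^{-1}\ }\mathbf B[n]\otimes_{\mathbf M}W\to W,$$
where the first map is $m\mapsto(b\mapsto A(bm))$ and the last is the action.

We have $\operatorname{Av}_0(A)=A$. By naturality of $\iota$,
$$\operatorname{Av}_n(C\circ A)=C\circ\operatorname{Av}_n(A)\qquad\text{for $\mathbf B$-linear }C.\tag{4.1}$$

### 4.2. Self-adjointness

For simple $\sigma,\sigma'$, put $H_n(\sigma',\sigma)=\operatorname{Hom}_{\mathbf M}(\sigma',\mathbf B[n]\otimes_{\mathbf M}\sigma)$. The direct sum over $n$ is $\operatorname{Hom}_{\mathbf B}(\operatorname{Ind}\sigma',\operatorname{Ind}\sigma)$, so these maps can be composed. For an endomorphism $f$ of $\operatorname{Ind}\sigma$, let $\mathrm{ct}(f)\in\mathbb F$ be its component in $H_0(\sigma,\sigma)$.

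**Lemma 4.3.** *There is a homomorphism $\zeta:\Lambda^\Theta\to\mathbb F^\times$ such that the nonzero scalars*
$$\mathsf m(\sigma)=\zeta(\xi)\,q^{-2(\xi,\xi+2\rho_\bullet)}\operatorname{tr}_\sigma(K_{2\rho_\bullet})$$
*satisfy*
$$\mathsf m(\sigma)\,\mathrm{ct}(ff')=\mathsf m(\sigma')\,\mathrm{ct}(f'f)\tag{4.2}$$
*for all $f\in H_1(\sigma',\sigma)$ and $f'\in H_1(\sigma,\sigma')$.*

The proof, which also determines $\zeta$, is in Appendix A.

**Lemma 4.4.** *Equation (4.2) holds for $f,f'$ of arbitrary degrees.*

*Proof.* Let $f$ have degree at most one. By Lemma 4.1, only components of $f$ and $f'$ of equal degree contribute to either side. So (4.2) holds for this $f$ and all $f'$. The morphisms $f$ with this property are closed under sums and composition.

By Lemma 2.1, the multiplication map
$$\mathbf B[n-1]\otimes_{\mathbf M}(\mathbf B[1]\otimes_{\mathbf M}\sigma)\to(\mathbf B[\le n]/\mathbf B[\le n-1])\otimes_{\mathbf M}\sigma$$
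is surjective. Decompose $\mathbf B[1]\otimes_{\mathbf M}\sigma$ into simple modules and use semisimplicity. Modulo lower degrees, every morphism of degree $n$ is then a sum of compositions of morphisms of degrees $1$ and $n-1$. Induction finishes the proof. ∎

For an $\mathbf M$-linear endomorphism $G$ of $W$ of finite rank, define
$$\mathsf t(G)=\sum_\sigma\mathsf m(\sigma)\operatorname{tr}\big(G\mid\operatorname{Hom}_{\mathbf M}(\sigma,W)\big).$$
For $a,b$ as in Corollary 3.3, one of them of finite rank, put $\langle a,b\rangle=\mathsf t(a\circ b)$.

**Proposition 4.5.** *Let $A:S\to W$ and $D:W\to S$ be $\mathbf M$-linear maps of finite rank between $\mathbf B$-modules. Then*
$$\mathsf t(\operatorname{Av}_n(A)\circ D)=\mathsf t(A\circ\operatorname{Av}_n(D)).$$

*Proof.* By bilinearity we may assume that $A$ and $D$ factor through simple modules:
$$A:S\xrightarrow{p}\sigma\xrightarrow{i}W,\qquad D:W\xrightarrow{p'}\sigma'\xrightarrow{i'}S.$$
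By Lemma 4.1 there are unique $f\in H_n(\sigma',\sigma)$ and $f'\in H_n(\sigma,\sigma')$ such that, for $b\in\mathbf B[n]$,
$$p(b\,i'v')=\iota(fv')(b),\qquad p'(b\,iv)=\iota(f'v)(b).$$
Write $fv'=\sum_kb_k\otimes v_k$. By definition $\operatorname{Av}_n(A)i'v'=\sum_kb_k\,iv_k$, so
$$p'\operatorname{Av}_n(A)i'v'=\sum_k\iota(f'v_k)(b_k)=\mathrm{ct}(f'f)v'.$$
The left side of the claim is therefore $\mathsf m(\sigma')\,\mathrm{ct}(f'f)$. In the same way, the right side is $\mathsf m(\sigma)\,\mathrm{ct}(ff')$. They agree by Lemma 4.4. ∎

The proposition also holds when the action of $\mathbf B$ depends polynomially on $y$, and it extends coefficientwise to power series of maps of finite rank.

### 4.3. The Poisson kernel

**Proposition 4.6.** *For $a,b$ as in Corollary 3.3, the sums*
$$\operatorname{Av}(a\circ\mathrm{pr})=\sum_n\operatorname{Av}_n(a\circ\mathrm{pr}),\qquad\operatorname{Av}(\mathrm{in}\circ b)=\sum_n\operatorname{Av}_n(\mathrm{in}\circ b)$$
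*converge $y$-adically in each depth and are $\mathbf B$-linear.*

*Proof.* By Lemma 3.1, the $n$-th term of either sum has order at least $n-d$ in depth $d$, and it vanishes if $d>n$. This gives convergence.

Put $T=V\otimes\sigma$. By Lemma 4.1, $\iota$ extends to a $\mathbf B$-module isomorphism $\prod_n\mathbf B[n]\otimes_{\mathbf M}T\to\operatorname{Hom}_{\mathbf M}(\mathbf B,T)$. Each sum is a composition of three maps:

1. the $\mathbf B$-linear map to $\operatorname{Hom}_{\mathbf M}(\mathbf B,T)$ determined by $\mathrm{pr}$, respectively by $b$;
2. the inverse of $\iota$;
3. the $\mathbf B$-linear map out of $\operatorname{Ind}T$ determined by $a$, respectively by $\mathrm{in}$, applied termwise.

An element of $\mathbf B$ changes degrees and depths by bounded amounts. Its action therefore commutes with the convergent summation in the third step. ∎

**Definition 4.7.** The *Poisson kernel* $\mathcal N(y)$ is defined by
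$$\mathcal N(y)a=\operatorname{Av}(a\circ\mathrm{pr})\circ\mathrm{in},\qquad\mathcal N(y)b=\mathrm{pr}\circ\operatorname{Av}(\mathrm{in}\circ b).$$

It is a power series with $\mathcal N(0)=1$. Corollary 3.3 gives
$$\operatorname{Av}(a\circ\mathrm{pr})=\varphi_{\mathcal N(y)a},\qquad\operatorname{Av}(\mathrm{in}\circ b)=\psi_{\mathcal N(y)b}.\tag{4.3}$$
For $a,b$ of finite rank, Proposition 4.5 gives
$$\langle\mathcal N(y)a,b\rangle=\langle a,\mathcal N(y)b\rangle.\tag{4.4}$$

## 5. Self-duality

### 5.1. Duality for Harish-Chandra series

Fix maps as in (1.4). Put $X=M_\sigma(\lambda)$ and $Y=M_{\sigma'}(\mu)$, and define $C$ by (1.3) with $\psi=\psi_b$ and $\varphi'=\varphi_{a'}$.

**Lemma 5.1.** *The map $C$ is a well-defined $\mathbf B$-linear map $(V_2\otimes Y)[[x,y]]\to(V_4\otimes X)[[x,y]]$. On vectors of depth $d$, the map $\mathrm{pr}\circ C$ has order at least $d$ in $y$.*

*Proof.* Apply the component of $\mathcal R$ of weight $\kappa$ to a tensor of weights $\lambda+\xi-\beta$ and $\mu+\xi'-\gamma$. Since $\mathbf U_\kappa^+=\tilde{\mathbf U}^+_\kappa K_\kappa$, the result is $x^{-\kappa}$ times a polynomial. The factor $q^{(\mathrm{wt},\mathrm{wt})}$ then contributes a constant times $x^{\beta+\kappa}y^{\gamma-\kappa}$. So this component of $\check R$ is polynomial and divisible by $x^\beta y^{\gamma-\kappa}$.

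The component of $\psi_b$ of depth $e$ therefore contributes only in order at least $e$ in $x$, and $C$ is well defined. It is $\mathbf B$-linear because its three factors are. Only terms with $|\beta|=|\kappa|=0$ contribute to $\mathrm{pr}\circ C$, and these are divisible by $y^\gamma$. ∎

In particular, $\mathrm{pr}\circ C$ extends to $V_2\hat\otimes Y$. Computing leading coefficients with (2.3), we find
$$\varphi_a\circ C\circ\mathrm{in}=\Phi^\lambda_{a,b}(K_{\mu+\xi'})a',\qquad\mathrm{pr}\circ C\circ\psi_{b'}=\Phi^\mu_{a',b'}(K_{\lambda+\xi})b.\tag{5.1}$$
So the right sides are leading coefficients of $\mathbf M$-linear maps $V_2\otimes\sigma'\to V_1$ and $V_1\to V_4\otimes\sigma$.

**Theorem 5.2.** *If $a$ and $b'$ have finite rank, then in $\mathbb F[[x,y]]$*
$$\big\langle\Phi^\lambda_{\mathcal N(y)a,\,b}(K_{\mu+\xi'})\,a',\ b'\big\rangle=\big\langle a,\ \Phi^\mu_{a',\,\mathcal N(x)b'}(K_{\lambda+\xi})\,b\big\rangle .$$

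*Proof.* Put $A=a\circ\mathrm{pr}$ and $D=\mathrm{in}\circ b'$. The map $C$ depends on neither $a$ nor $b'$. By (4.3) and (5.1), the two sides are
$$\sum_n\mathsf t\big(\operatorname{Av}_n(A)\circ C\circ D\big)\qquad\text{and}\qquad\sum_n\mathsf t\big(A\circ C\circ\operatorname{Av}_n(D)\big).$$
The summations over $n$ and over the depth may be interchanged. Indeed, in depth $d$ the averages have order at least $n-d$, while $C\circ D$ and $A\circ C$ have order at least $d$. For each $n$, Proposition 4.5 and (4.1) give
$$\mathsf t\big(\operatorname{Av}_n(A)\circ CD\big)=\mathsf t\big(A\circ\operatorname{Av}_n(CD)\big)=\mathsf t\big(A\circ C\circ\operatorname{Av}_n(D)\big).\qquad∎$$

We spell this out for ordinary matrix spherical functions. Let $V,W$ be finite dimensional. The space $\mathcal H=\operatorname{Hom}_{\mathbf M}(W,V)$ is the direct sum of the spaces $\operatorname{Hom}_{\mathbf M}(\sigma,V)\otimes\operatorname{Hom}_{\mathbf M}(W,\sigma)$. Define operators on $\mathcal H$ by
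$$\Phi_{V,W}(x,y)(a\circ b)=\varphi_aK_\mu\psi_b,\qquad\mathcal N_V(y)(a\circ b)=(\mathcal N(y)a)\circ b .$$
Let $\mathcal N_{V,W}(x)$ be the Poisson kernel on $\mathcal H=\operatorname{Hom}_{\mathbf M}(W\otimes\mathbb F,V)$.

The trace $\mathsf t$ identifies $\operatorname{Hom}_{\mathbf M}(V,W)$ with $\mathcal H^*$. On this space put
$$\Psi(x,y)b'=(1\otimes\varphi_1K_\lambda)\psi_{b'},$$
where $\varphi_1$ is the invariant functional on $M_{\mathbb F}(\mu)$ and $\psi_{b'}:V\to W\hat\otimes M_{\mathbb F}(\mu)$.

**Corollary 5.3.** *We have*
$$\Phi_{V,W}(x,y)\,\mathcal N_V(y)=\mathcal N_{V,W}(x)\,\Psi(x,y)^{\mathsf T}.$$
*In particular $\Phi_{V,W}(x,0)=\mathcal N_{V,W}(x)$. If $W$ is trivial, then $\Psi(x,y)=\Phi_{\mathbb F,V}(y,x)$.*

*Proof.* In Theorem 5.2 take $V_3,V_4,\sigma'$ trivial and $a'=1$. Since $\varphi_1K_\xi=\varphi_1$, the right side is $\mathsf t\big(a\circ b\circ\Psi(x,y)\mathcal N(x)b'\big)$. Now transpose, using (4.4). The other assertions follow from $\Psi(x,0)=1$ and the definitions. ∎

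### 5.2. Duality for polynomial spherical functions

In this subsection and the next, $\mathbf U$ is of finite type.

The generation and injectivity arguments of Proposition 3.2 apply equally to a simple module $L(\lambda)$, which has no singular vectors of positive depth. So $\mathbf B$-linear maps out of or into $V\otimes L(\lambda)$ are determined by their leading coefficients $\dot\varphi=\varphi(\,\cdot\otimes v_\lambda)$ and $\dot\psi=(1\otimes v_\lambda^*)\psi$.

**Theorem 5.4.** *Let $\lambda,\mu$ be any dominant integral weights, and take maps (1.1) with $X=L(\lambda)$ and $Y=L(\mu)$. There are unique $\mathbf B$-linear maps $\varphi'':V_2\otimes Y\to V_1$ and $\psi'':V_1\to V_4\otimes X$ with leading coefficients*
$$\Phi_{\varphi,\psi}(K_\mu)\dot\varphi'\qquad\text{and}\qquad\Phi_{\varphi',\psi'}(K_\lambda)\dot\psi .$$
*They satisfy $\varphi''\circ\psi'=\varphi\circ\psi''$.*

*Proof.* By (2.3), the required maps are $\varphi''=\varphi C$ and $\psi''=C\psi'$. ∎

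**Corollary 5.5.** *Theorem B holds.*

*Proof.* Let $V_3,V_4$ be trivial and $V_1=V_2=\mathbb F_\chi$. A $\mathbf B$-linear map $\mathbb F_\chi\to\mathbb F_\chi\otimes L(\mu)$ is a $\mathbf B_\chi$-invariant vector. A map in the other direction is a $\mathbf B_\chi$-invariant functional. Normalize all maps in (1.1) to have leading coefficient one. Then $\varphi''$ is $\Phi_\lambda^\chi(K_\mu)$ times the normalized $\mathbf B_\chi$-invariant functional, and $\psi''=Z_\mu^{\mathbf B,\mathbf B_\chi}(K_\lambda)\psi$. Apply Theorem 5.4. ∎

### 5.3. Convergence and meromorphic continuation

Let $V,W$ be finite dimensional, and embed $\mathbb F$ in $\mathbb C$ with $|q|<1$. The shift $\lambda\mapsto\lambda+\nu$ multiplies $y_i$ by $q^{-(\nu,\alpha_i)}$. We write it as $y\mapsto q^{-\nu}y$.

**Lemma 5.6.** *On $\operatorname{Hom}_{\mathbf M}(W,V\otimes\sigma)$ we have*
$$\mathcal N(y)=J(q^\omega y)^{-1}J(q^{2\omega}y)^{-1}\cdots,$$
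*where $(\omega,\alpha_i)>0$ for $i\in I_\circ$ and $J$ is rational with $J(0)=1$. Hence all Poisson kernels for finite dimensional modules are meromorphic on $\mathbb C^r$ and holomorphic at $0$.*

*Proof.* Take $\omega\in\Lambda^{-\Theta}$ such that $n_i=\langle\omega,\alpha_i^\vee\rangle$ is a large even integer for every $i\in I_\circ$. We claim that $\varphi_{\mathrm{id}}:V\otimes M_{\mathbb F}(\omega)\to V$ factors through $V\otimes L(\omega)$. By Proposition 3.2, it suffices to show that it kills each $V\otimes F_i^{n_i+1}v_\omega$.

If $\alpha_i^+\ne0$, this holds for weight reasons. Otherwise $\Delta(B_i)=B_i\otimes K_i^{-1}+1\otimes(F_i+c_i\tilde E_i)$. The resulting three-term recursion gives $\varphi_{\mathrm{id}}(v\otimes F_i^{n_i+1}v_\omega)=p(B_i)v$. Here $p(z)$ is the determinant of $z-F_i-c_i\tilde E_i-zK_i^{-1}$ on the simple $U_{q_i}(\mathfrak{sl}_2)$-module of dimension $n_i+1$. This twisted primitive element has a kernel in every odd dimension [Koo], so $p=0$. The claim follows.

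The assignment $v\mapsto v_\omega\otimes v$ on $\sigma$ extends to a $\mathbf U$-linear map $M_\sigma(\lambda+\omega)\to L(\omega)\otimes M_\sigma(\lambda)$. Composing with $\varphi_{\mathrm{id}}$ gives a $\mathbf B$-linear map
$$j:V\otimes M_\sigma(\lambda+\omega)\to V\otimes M_\sigma(\lambda).$$
It is polynomial in $y$, is the identity on depth zero, and changes the depth by a bounded amount. By (2.1) it is the identity at $y=0$.

So $J(y)b=\mathrm{pr}\circ j\circ\psi_b$ is rational, with $J(0)=1$. Equations (4.1) and (4.3) give $\mathcal N(y)=J(y)\mathcal N(q^{-\omega}y)$. This equation has a unique power series solution with constant term $1$, and the convergent product is such a solution. The kernel for maps in the other direction is the transpose, by (4.4). ∎

For each restricted simple root, let $\omega_i$ be the fundamental spherical weight. The module $L(\omega_i)$ has a $\mathbf B$-invariant vector $v$ and functional $f$ [Let03, Thm 3.4]. This holds for all parameters, since their existence is a closed condition. Write
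$$f(K_\mu v)=\sum_{\nu\in\Pi_i}z_\nu q^{(\nu,\mu)},\qquad\Pi_i=\{\eta^-:\eta\text{ a weight of }L(\omega_i)\}.$$
The set $\Pi_i$ is stable under the relative Weyl group $W^\Sigma$. We have $z_\nu\ne0$ for $\nu\in W^\Sigma\omega_i$. This is contained in [Let03, Thm 5.3]. It also follows by successive rank one reductions from [Mee24, Prop. 4.1], which says that the highest and lowest components of an invariant vector or functional are nonzero.

**Theorem 5.7.** *The series $\Phi_{V,W}(x,y)$ and $\Psi(x,y)$ converge near the origin and extend to meromorphic functions on $\mathbb C^r\times\mathbb C^r$.*

*Proof.* Write $\Phi=\Phi_{V,W}$ and $G=\Psi^{\mathsf T}$. By Corollary 5.3 and Lemma 5.6, it suffices to treat $G$. Let $\mathcal O$ be the ring of meromorphic functions of $y\in\mathbb C^r$ that are holomorphic at $0$.

*Step 1: difference equations.* The module $L(\omega_i)\otimes M_\sigma(\lambda)$ has a filtration by modules $M_{\sigma''}(\lambda+\nu)$ with $\nu\in\Pi_i$. It splits over $\mathbb F(y)$, because the Casimir operator separates different $\nu$ and weight $\mathbf M$-modules are semisimple. Decomposing $f\otimes\varphi_a$ and $v\otimes\psi_b$ accordingly gives
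$$\Big(\sum_{\nu\in\Pi_i}z_\nu x^{\omega_i-\nu}\Big)\Phi(x,y)=\sum_{\nu\in\Pi_i}x^{\omega_i-\nu}\,\Phi(x,q^{-\nu}y)A_\nu(y),\tag{5.2}$$
with $A_\nu$ rational. Since $\Phi(0,y)=1$, comparing powers of $x$ determines the $A_\nu$ recursively and shows that they are regular at $0$. Setting $y=0$ then gives $A_\nu(0)=z_\nu$.

By Corollary 5.3, $G$ satisfies (5.2) with $A_\nu$ replaced by $\mathcal N_V(q^{-\nu}y)^{-1}A_\nu(y)\mathcal N_V(y)$. These matrices have entries in $\mathcal O$. They are invertible over $\mathcal O$ for $\nu\in W^\Sigma\omega_i$.

*Step 2: a first order system.* Let $\eta$ be a restricted integral weight of large norm. Choose $w\in W^\Sigma$ with $w\eta$ dominant, and $i$ with $(w\eta-\omega_i,\alpha_i)>0$. Put $\eta'=\eta-w^{-1}\omega_i$.

For $\nu\in\Pi_i\setminus\{w^{-1}\omega_i\}$ we have $\|\nu\|\le\|\omega_i\|$ and $(w\eta',w\nu)<(w\eta',\omega_i)$. Hence $\|\eta'+\nu\|<\|\eta\|$, and also $\|\eta'\|<\|\eta\|$. Equation (5.2), shifted by $\eta'$, thus expresses $G(x,q^{-\eta}y)$ through shifts of smaller norm.

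Consequently all shifts of $G$ are combinations of finitely many. Collect these, including $G$ itself, into a row $\mathbf G$. For $\omega=\sum\omega_i$ we obtain
$$\mathbf G(x,q^{-\omega}y)=\mathbf G(x,y)\mathbf A(x,y),\tag{5.3}$$
where $\mathbf A$ has entries in $\mathcal O[x_1^{\pm1},\dots,x_r^{\pm1}]$.

*Step 3: estimates.* The coefficients of $y^\gamma$ in (5.3) satisfy
$$\mathbf G_\gamma(x)\big(q^{-(\omega,\gamma)}-\mathbf A_0(x)\big)=\sum_{\gamma'<\gamma}\mathbf G_{\gamma'}(x)\mathbf A_{\gamma-\gamma'}(x).\tag{5.4}$$
On a compact subset of $(\mathbb C^\times)^r$, the $\mathbf A_\gamma$ grow at most exponentially. There the bracket has an inverse of norm at most $1$ for all large $|\gamma|$.

By Corollary 3.3, the $\mathbf G_\gamma$ are rational in $x$, with poles on the hypersurfaces (3.1) for $\xi=0$. Since $(\beta,\beta)$ is positive definite and $|q|<1$, only finitely many of these meet a given closed polydisc $\mathbb D$ centered at $0$. None of them contains the origin. Applying (5.4) near a generic point of each component shows that the pole orders are bounded independently of $\gamma$. So there is a polynomial $h$ with $h(0)\ne0$ such that every $h\mathbf G_\gamma$ is holomorphic on $\mathbb D$.

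On the distinguished boundary of $\mathbb D$, induction in (5.4) gives $\|h\mathbf G_\gamma\|\le c^{1+|\gamma|}$ for some $c$. The maximum principle extends this bound to $\mathbb D$. So $h\mathbf G$ converges for $x\in\mathbb D$ and small $y$. Iterating (5.3) continues it meromorphically to all $y$, and $\mathbb D$ was arbitrary. ∎

### 5.4. A comparison with known dualities

For trivial types, Corollary 5.3 reads
$$\Phi(x,y)\Phi(y,0)=\Phi(y,x)\Phi(x,0).$$
In finite type, after identifying the zonal functions, this is the duality of [vMS, NS, Sto] at the parameters of symmetric spaces. Our proof needs no such identification and holds for every Kac–Moody pair. It does not cover general Macdonald parameters.

In the group case, $\Phi_{V,\mathbb F}$ is, up to conventions, a weighted trace of an intertwiner of Verma modules. Corollary 5.3 with $W$ trivial is then the symmetry of [EV, Thm 1.5] and [ESV]. There the symmetry is deduced from difference equations, whereas here the equations are consequences.

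### 5.5. Examples

**Example 5.8** (Split pairs). If $\Theta=-1$, then $\mathbf M=\mathbb F$ and $\mathsf t$ is the ordinary trace. The projections in the proof of Lemma 2.1 grade $\mathbf B$ by $Q^+$. Choose bases $b_{\beta,k}$ and $b^{\beta,k}$ of the part of degree $\beta$ with $\mathrm{ct}(b^{\beta,k}b_{\beta,l})=\delta_{kl}$. Then
$$\mathcal N(y)a=\sum_{\beta,k}y^\beta\,b_{\beta,k}\circ a\circ b^{\beta,k}.$$

**Example 5.9** (Type $\mathsf{AI}_1$). Put $p=q^2$ and $c=-q^{-1}(q-q^{-1})^2$. Let the generator of $\mathbf B$ act on a one-dimensional module $V_k$ by $v_k=z_k+z_k^{-1}$. The coefficients of the intertwiners are given by the Al-Salam–Chihara polynomials $Q_n(v;u,y)$, defined by $Q_0=1$ and
$$Q_{n+1}=(v-uyp^n)Q_n-(1-p^n)(1-y^2p^{n-1})Q_{n-1}.$$
The spaces $\mathbf B[n]$ are spanned by continuous $q$-Hermite polynomials in base $p$. By the $q$-Mehler formula, the Poisson kernel between $V_k$ and $V_l$ is
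$$\mathcal N_{kl}(y)=\frac{(y^2;p)_\infty}{\prod_{\pm,\pm}(yz_k^{\pm1}z_l^{\pm1};p)_\infty}.$$
Theorem A becomes
$$\mathcal N_{14}(y)\sum_{n\ge0}\frac{Q_n(v_1;v_4,y)\,Q_n(v_2;v_3,y)}{(p;p)_n(y^2;p)_n}\,x^n=\mathcal N_{12}(x)\sum_{n\ge0}\frac{Q_n(v_1;v_2,x)\,Q_n(v_4;v_3,x)}{(p;p)_n(x^2;p)_n}\,y^n .$$
By [ARS] these sums are expressible as very-well-poised ${}_8\phi_7$ series. The identity is a form of the duality of Askey–Wilson functions [KS], in which passing to the dual parameters exchanges $V_2$ and $V_4$.

## Appendix A. Proof of Lemma 4.3

For a simple $\mathbf M$-module $\sigma$ of highest weight $\xi$, put $\operatorname{Cas}(\sigma)=(\xi,\xi+2\rho_\bullet)$ and $\dim_q\sigma=\operatorname{tr}_\sigma(K_{2\rho_\bullet})$. Let $\check R_{\mathbf M}$ be the analog of $\check R$ for $\mathbf M$. On a simple constituent $\sigma'$ of a product $\mathfrak p\otimes\sigma$ of simple modules, the double braiding $\check R_{\mathbf M}^2$ acts by $q^{\operatorname{Cas}(\sigma')-\operatorname{Cas}(\mathfrak p)-\operatorname{Cas}(\sigma)}$.

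### A.1. The part of degree one

For $i\in I_\circ$, put
$$p_i=B_iK_{\alpha_i^+}=(F_iK_i+c_i\hat E_i+s_i)K_{-\alpha_i^-},\qquad\mathfrak p_i=\operatorname{ad}(\mathbf M)p_i\subset\mathbf B[1].$$
The element $K_{-\alpha_i^-}$ commutes with $\mathbf M$, and $s_i\neq0$ only if $\alpha_i^+=0$. So by (K3), $\mathfrak p_i$ is simple with highest weight $-\alpha_i^+$.

The module $\mathfrak p_{\tau(i)}$ has a lowest weight vector $\bar p_i$ whose depth-decreasing part is $E_iK_{-\alpha_i^-}=\tilde E_iK_{\alpha_i^+}$. In particular $\mathfrak p_{\tau(i)}\cong\mathfrak p_i^*$.

By Lemma 2.1, $p\otimes v\mapsto p\otimes_{\mathbf M}v$ is an $\mathbf M$-linear surjection $\bigoplus_i\mathfrak p_i\otimes\sigma\to\mathbf B[1]\otimes_{\mathbf M}\sigma$. So it suffices to prove (4.2) for maps
$$f:\sigma'\to\mathfrak p_i\otimes\sigma,\qquad f':\sigma\to\mathfrak p_{\tau(j)}\otimes\sigma'.$$

### A.2. The constant term

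Consider the $\mathbf M$-linear map
$$\mathfrak p_{\tau(j)}\otimes\mathfrak p_i\otimes\sigma\to\sigma,\qquad p'\otimes p\otimes v\mapsto\mathrm{ct}(p'p)v.\tag{A.1}$$
The tensor product of a lowest and a highest weight vector generates $\mathfrak p_{\tau(j)}\otimes\mathfrak p_i$. Hence (A.1) is determined by its restriction to $\bar p_j\otimes p_i\otimes\sigma$. Computing in $M_\sigma(\lambda)$ at $y=0$ with (2.2), we find that $\mathrm{ct}(\bar p_jp_i)$ acts by zero for $j\ne i$. For $j=i$ it acts by a fixed nonzero multiple of $K_{2\alpha_i^+}$.

So both sides of (4.2) vanish unless $j=i$. In that case (A.1) equals
$$(e_i\otimes1)(1\otimes\check R_{\mathbf M}^{-2})$$
for a nonzero invariant pairing $e_i:\mathfrak p_{\tau(i)}\otimes\mathfrak p_i\to\mathbb F$ that does not depend on $\sigma$. Indeed, by the two formulas (2.3), this map sends $\bar p_i\otimes p_i\otimes v$ to $e_i(\bar p_i\otimes p_i)K_{2\alpha_i^+}v$.

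Let $S_i(f,f')$ be the scalar by which $(e_i\otimes1)(1\otimes f)f'$ acts on $\sigma$. We have shown that
$$\mathrm{ct}(ff')=q^{\operatorname{Cas}(\mathfrak p_i)+\operatorname{Cas}(\sigma)-\operatorname{Cas}(\sigma')}\,S_i(f,f').\tag{A.2}$$

### A.3. Cyclicity

The square of the antipode of $\mathbf M$ is $u\mapsto K_{-2\rho_\bullet}uK_{2\rho_\bullet}$. Therefore the pairing $p\otimes p'\mapsto e_i(K_{2\rho_\bullet}p'\otimes p)$ is invariant, and it equals $\kappa_ie_{\tau(i)}$ for some $\kappa_i\in\mathbb F^\times$. Applying this twice gives $\kappa_i\kappa_{\tau(i)}=1$. Cyclicity of the ordinary trace yields
$$\dim_q\sigma\cdot S_i(f,f')=\kappa_i\dim_q\sigma'\cdot S_{\tau(i)}(f',f).\tag{A.3}$$

If $\tau(i)=i$, then $\kappa_i=\pm1$ depends only on the self-dual $\mathbf U_\bullet$-module $\mathfrak p_i$ and can be computed at $q=1$. There it is the Frobenius–Schur indicator $(-1)^{\langle\alpha_i,2\rho_\bullet^\vee\rangle}$. This equals $1$ by admissibility.

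Modulo the rational span of the $\alpha_j$ with $j\in I_\bullet$, we have $\alpha_i^+\equiv\frac12(\alpha_i-\alpha_{\tau(i)})$. Since $\mathbb F^\times$ is divisible, there is a homomorphism $\zeta:\Lambda^\Theta\to\mathbb F^\times$ that is trivial on this span and satisfies $\zeta(\alpha_i^+)=\kappa_i^{-1}$ for all $i\in I_\circ$.

If $f\ne0$, then $\xi'\equiv\xi-\alpha_i^+$, so $\zeta(\xi')=\kappa_i\zeta(\xi)$. By (A.2) and (A.3),
$$\mathsf m(\sigma)\,\mathrm{ct}(ff')=\zeta(\xi')\,q^{\operatorname{Cas}(\mathfrak p_i)-\operatorname{Cas}(\sigma)-\operatorname{Cas}(\sigma')}\dim_q\sigma'\cdot S_{\tau(i)}(f',f).$$
Dual modules have the same value of $\operatorname{Cas}$. So by (A.2) for $\tau(i)$, the right side is $\mathsf m(\sigma')\,\mathrm{ct}(f'f)$. ∎
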